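\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\frX}{\mathfrak X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\WT}{\mathrm{WT}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Repla}{\mathrm{Rep}^{\la,\heartsuit}_{E_\square}}
\newcommand{\rhobar}{\overline{\rho}}

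\begin{document}

\title[Global functions and blocks]{Global functions and blocks in the $p$-adic Langlands correspondence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic field and $\frX_n$ the stack of rank-$n$ $(\varphi,\Gamma)$-modules over its Robba ring. Le, Strauch, and Wang matched the connected components of $\frX_n$ with the blocks of solid locally analytic representations of $\GL_n(K)$, and identified the functions on $\frX_n$, up to locally nilpotent ones, with a completion of the Bernstein center. We give a short proof, valid for every $p$. The functions are computed first, from the two triangulations of a crystabelline module of rank two, and the components are then read off from the idempotents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Emerton, Gee, and Hellmann \cite{EGH} conjecture that locally analytic representations of $\GL_n(K)$ give rise to sheaves on a stack of $(\varphi,\Gamma)$-modules. This paper is about the commutative rings which act on the two sides of their conjecture.

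\subsection{The Bernstein center and spaces of parameters}
The center of an abelian category is the endomorphism ring of its identity functor, and its idempotents correspond to direct factors of the category. For smooth complex representations of a reductive $p$-adic group, Bernstein \cite{Bern} described the center as the ring of functions on a variety whose connected components index the blocks. For $\GL_n$ this is the variety of semisimple Langlands parameters. Le, Strauch, and Wang \cite{LSW} proved a locally analytic analogue of this picture. Our purpose is to simplify their proof.

\subsection{Locally analytic representations and \texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}
Let $p$ be any prime and $K/\Qp$ an extension of degree $d$, with uniformizer $\varpi$ and group of roots of unity $\mu(K)$. Let $E/K$ be a finite extension such that the set $\Sigma$ of $\Qp$-embeddings $K\to E$ has $d$ elements. Spaces and stacks are rigid analytic over $E$, and $\Gamma(X)$ denotes the ring of global functions on $X$. For a $p$-adic Lie group $G$ we write $\cC_G$ for the center of the abelian category $\Repla(G)$ of solid locally analytic representations \cite{RR2}.

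Let $\frX_n$ be the stack of rank-$n$ $(\varphi,\Gamma)$-modules over the Robba ring $\cR$ of $K$ \cite[\S5.1]{EGH}. Let $\cT$ and $\cW$ be the spaces of continuous characters of $K^\times$ and $\cO_K^\times$. Let $\WT_n$ be the space of $\Sigma$-tuples of monic polynomials of degree $n$. It maps to $\WT_1=\bbA^\Sigma$ by the sum of the roots, while $\cT$ and $\cW$ map to $\bbA^\Sigma$ by the weight. The Sen polynomial and the determinant define a morphism
\[
c:\frX_n\longrightarrow Y_n:=\WT_n\times_{\WT_1}\cT\;\cong\;\bbA^{(n-1)d}\times\cT .
\]
Since $\frX_1\cong\cT\times B\Gm$, we have $\Gamma(Y_n)=\Gamma(\WT_n)\widehat\otimes_{\Gamma(\WT_1)}\Gamma(\frX_1)$. Let $\cN\subset\Gamma(\frX_n)$ be the ideal of \emph{locally nilpotent} functions, that is, those whose pullback to every affinoid is nilpotent.

\vskip8pt

{\it Result on global functions.} The following contains \cite[Theorems 1.2.5 and 5.1.3]{LSW}.

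\begin{thm}[Theorem \ref{thm:functions}, Corollary \ref{cor:gamma}]\label{intro1}
(a) The map $c^*$ is injective, and $\Gamma(\frX_n)=c^*\Gamma(Y_n)\oplus\cN$.

(b) For $G=\GL_n(K)$ there is a canonical homomorphism $\gamma:\cC_G=Z(D^\la(G,E))\to\Gamma(\frX_n)$. If $\cN=0$, it identifies $\Gamma(\frX_n)$ with a Fr\'echet completion of $\cC_G$.
\end{thm}

Mikami \cite{Mik} has shown that $\frX_n$ is a normal Artin stack, so that $\cN=0$, and has combined this with \cite{LSW} to settle \cite[Conjecture 5.1.36]{EGH}. We do not use his result.

\vskip8pt

{\it Result on connected components.} Passing to idempotents gives the block decomposition. The components were determined in \cite{LSW} for odd $p$.

\begin{thm}[Corollary \ref{cor:blocks}]\label{intro2}
The map $\gamma$ induces a bijection between the blocks of $\Repla(\GL_n(K))$ and the connected components of $\frX_n$. Both are indexed by the characters of $\mu(K)$.
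\end{thm}

{\it The method.} A function on $\frX_n$ cannot distinguish an extension from the split extension. A module with two triangulations therefore forces the function to take the same value on two different sums of characters. Crystabelline modules of rank two provide enough such relations to show that, on sums of characters, every function comes from $Y_n$. An induction on $n$ shows that a function which vanishes on sums of characters vanishes at every point.

\vskip8pt

{\it Relation to earlier work.} The proof in \cite{LSW} runs in the opposite order. It finds the components of the formal Emerton--Gee stack by means of Serre weights, and transfers them to the generic fiber and then to $\frX_n$. This allows an appeal to \cite[Remark 5.3.15]{EGH} for the density of the trianguline locus. The relations satisfied by functions are then obtained from a compactification of the stack of triangulated modules and the theorem on local companion points \cite{BHS,EGH}. Our proof of Theorems \ref{intro1} and \ref{intro2} involves no formal stack, no theory of Artin stacks, no compactification and no companion points. The relations come from Berger's functor over a field (Lemma \ref{lem:exchange}).

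We too import a density statement, namely the theorem of B\"ockle, Iyengar, and Pa\v{s}k\=unas \cite{BIP2} on crystalline points. It is our deepest input. It rests on the infinite fern and on \cite{BIP1,EG}, two works on which \cite{LSW} also relies. It concerns one Galois deformation space at a time, and so does not link different residual representations or say which functions exist.

Several elementary ideas are kept from \cite[\S\S4.2, 5]{LSW} and proved again here: degenerating extensions, twisting pure modules to \'etale ones, killing Laurent coefficients by a $p$-adic limit, and descending along the weight map. Playing two triangulations against each other is the idea behind the infinite fern \cite{GM,Col}. Section \ref{sec:center} is a condensed version of \cite[\S\S2, 6]{LSW}, included for completeness. The appendix, which is not used elsewhere, recovers the two intermediate theorems of \cite{LSW} on the formal stack and its generic fiber, again for all $p$.

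\section{The Bernstein center}\label{sec:center}

\subsection{Central distributions}

\begin{para}\label{para:solid}{\it Generators.}
Let $G$ be a $p$-adic Lie group and $D(G)=D^\la(G,E)$ its locally $\Qp$-analytic distribution algebra. Fix a small open uniform subgroup $G_0$. Let $D^h$ be the dual of the space of $h$-analytic functions on $G_0$ \cite[\S2.1]{RR2}, and put
\[
D_h=D(G)\otimes_{D(G_0)}D^h=\bigoplus_{g\in G/G_0}\delta_gD^h .
\]
One has $D(G_0)=\varprojlim_h D^h$. The transition maps are injective, as polynomials are dense in the $h$-analytic functions. Working coset by coset, we get $D(G)=\bigcap_hD_h$. We need two facts from the theory of Rodrigues Jacinto and Rodr\'iguez Camargo.

(i) The modules $D_h\otimes_{E_\square}E_\square[S]$, with $S$ extremally disconnected, generate $\Repla(G)$. For every object $V$, each $v\in V(*)$ is the image of $1$ under a morphism $D_h\to V$, for some $h$ \cite[3.2.6, 3.2.8, 3.3.4]{RR2}.

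(ii) The space $D^h$ is a filtered union of Smith spaces, $E_\square[S]$ is a flat Smith space, and tensor products of Smith spaces are Smith \cite[\S3, Remark 4.9]{RR1}. Hence the generators are quasiseparated, and a morphism into one of them is determined by its effect on $*$-points.
\end{para}

\begin{thm}\label{thm:center}
The action map $Z(D(G))\to\cC_G$ is an isomorphism.
\end{thm}

\begin{proof}
It is injective because $D(G)\subset D_h$. Let $\eta\in\cC_G$. By naturality, $z=\eta_{D_h}(1)$ is independent of $h$, so $z\in D(G)$. By naturality and (i), $\eta_V(v)=zv$ for all $V$ and all $v\in V(*)$. For $x\in D(G)\subset D_h$ this gives $zx=\eta_{D_h}(x\cdot1)=xz$, so $z$ is central. By (ii), $\eta-z$ vanishes on the generators, and hence on all objects.
\end{proof}

\subsection{The case of \texorpdfstring{$\GL_n(K)$}{GLn(K)}}

\begin{para}\label{para:kohlhaase}{\it Kohlhaase's theorem.}
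Let $G=\GL_n(K)$, and let $\mathfrak g\supset\mathfrak z$ be the $\Qp$-Lie algebras of $G$ and its center $K^\times$. Write $U(\mathfrak g,E)$ and $U(\mathfrak z,E)$ for the closures of their enveloping algebras in $D(G)$. By \cite[2.2.1]{Koh}, multiplication gives an isomorphism
\[
U(\mathfrak g,E)^G\,\widehat\otimes_{U(\mathfrak z,E)}\,D(K^\times)\xrightarrow{\ \sim\ }Z(D(G))
\]
from the completed inductive tensor product. The Harish-Chandra map of the split Lie algebra $\mathfrak g\otimes_{\Qp}E$ identifies $U(\mathfrak g,E)^G$ with $\Gamma(\WT_n)$ and $U(\mathfrak z,E)$ with $\Gamma(\WT_1)$ \cite[\S2.1]{Koh}. The Amice transform identifies $D(K^\times)$ with $\Gamma(\cW)[\alpha^{\pm1}]$, where $\alpha(\delta)=\delta(\varpi)$. Write $Y_n=Y_n^0\times\Gm$, with $Y_n^0=\WT_n\times_{\WT_1}\cW$ and coordinate $\alpha$ on $\Gm$. Theorem \ref{thm:center} now gives
\begin{equation}\label{eq:center}
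\cC_G\cong\Gamma(Y_n^0)[\alpha^{\pm1}]\subset\Gamma(Y_n).
\end{equation}
We normalize this embedding as in \cite[\S6]{LSW}. A point $(P,\delta)$, where $P_\sigma$ has roots $a_{i,\sigma}$, corresponds to the infinitesimal character of highest weight $(a_{i,\sigma}+i-1)_{i,\sigma}$ and to the central character $\delta\varepsilon^{n(n-1)/2}$, with $\varepsilon$ the cyclotomic character. The embedding does not depend on $\varpi$. By Laurent expansion in $\alpha$, the Fr\'echet algebra $\Gamma(Y_n)$ is the completion of $\cC_G$ for uniform convergence on affinoids.
\end{para}

\section{Preliminaries}

\subsection{Results on \texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}

\begin{para}{\it Points and functions.}
A \emph{point} is a point with values in a finite extension $L/E$, which we enlarge when convenient. A function $f\in\Gamma(\frX_n)$ assigns to every family of $(\varphi,\Gamma)$-modules a function on its base, compatibly with pullback and isomorphisms. In particular it has a value $f(D)$ at each point $D$. Affinoid algebras are Jacobson, so $\cN$ consists of the functions all of whose values are zero.

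The points of $\frX_1$ are the modules $\cR(\delta)$ with $\delta\in\cT$, and these form a family over $\cT$ \cite[\S6.2]{KPX}. For $\nu\in\bbZ^\Sigma$ we write $z^\nu$ for the \emph{algebraic} character $x\mapsto\prod_\sigma\sigma(x)^{\nu_\sigma}$. Its weight is $\nu$.
\end{para}

\begin{para}\label{para:berger}{\it Berger's functor.}
There is an exact rank-preserving functor from filtered $(\varphi,N,G_K)$-modules with coefficients in $L$, admissible or not, to $(\varphi,\Gamma)$-modules with coefficients in $L$. For a crystalline representation $\rho$ it sends $D_{\rm cris}(\rho)$ to $D_\rig(\rho)$ \cite[Th\'eor\`emes A, C]{Ber}. A Frobenius-stable flag thus exhibits $D_\rig(\rho)$ as a successive extension of modules of rank one.

The filtration on an object $M$ amounts to a filtration on each of the $L$-vector spaces $M_\sigma$, $\sigma\in\Sigma$, into which its de Rham module decomposes. If $\phi$ is a smooth character of $K^\times$, then $\cR(\phi z^\nu)$ comes from an object of rank one. Its underlying unfiltered module $M(\phi)$ depends only on $\phi$, and the filtration on $M(\phi)_\sigma$ jumps at $-\nu_\sigma$, cf.\ \cite[Example 6.2.6]{KPX}.
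\end{para}

\begin{para}\label{para:kedlaya}{\it Slopes.}
A point $D$ with no nonzero proper saturated $(\varphi,\Gamma)$-submodule is pure, by Kedlaya's slope filtration theorem \cite[Theorem 1.7.1]{Ked}. After enlarging $L$, an unramified twist of $D$ is \'etale. Thus $D\cong D_\rig(\rho)\otimes\cR(\eta)$ for a continuous $\rho:G_K\to\GL_n(\cO_L)$ and an unramified character $\eta$.
\end{para}

\begin{para}\label{para:bip}{\it Crystalline points.}
Let $\rhobar$ be the reduction of such a $\rho$, and $X_{\rhobar}$ the rigid generic fiber of its framed deformation ring. Applying $D_\rig$ to the universal deformation gives a morphism $X_{\rhobar}\to\frX_n$ \cite[Theorem 2.2.17]{KPX}. For all $p$, $K$ and $\rhobar$, and $L$ large enough, an analytic function on $X_{\rhobar}$ which vanishes at the crystalline points is zero \cite[Theorem 1.1]{BIP2}.
\end{para}

\subsection{The space of characters}

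\begin{para}{\it Coordinates.}
Write $K^\times=\varpi^\bbZ\times\mu(K)\times x_1^{\bbZ_p}\times\dots\times x_d^{\bbZ_p}$. Then
\[
\cT=\Gm\times\cW,\qquad \cW=\widehat{\mu(K)}\times\bbB^d,\qquad \bbB=\{|u-1|<1\},
\]
with coordinates $u_i=\delta(x_i)$ on $\bbB^d$. The smooth characters are those for which all $u_i$ are roots of unity. We have $\log u_i=\sum_\sigma\wt_\sigma(\delta)\,\sigma(\log x_i)$, and the matrix $(\sigma(\log x_i))$ is invertible. So, up to a linear automorphism of its target, $\wt:\cT\to\bbA^\Sigma$ is $(\log u_i)_i$.
\end{para}

\begin{lemma}\label{lem:characters}
(i) The algebraic characters are Zariski dense in $\cW$.

(ii) The map $\wt$ is surjective on points. If $X$ is a reduced rigid space, a function on $\cT\times X$ whose values are invariant under all smooth twists comes from $\bbA^\Sigma\times X$.
\end{lemma}

\begin{proof}
(i) The algebraic characters form a group. It surjects onto $\widehat{\mu(K)}$, because each $\sigma$ is a faithful character of the cyclic group $\mu(K)$. So it suffices to treat the identity component $\bbB^d$. For a sufficiently divisible integer $N>0$, the map
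\[
\nu\longmapsto\Big(\exp\big(N\textstyle\sum_\sigma\nu_\sigma\sigma(\log x_i)\big)\Big)_i
\]
is an open immersion of the closed unit polydisc into $\bbB^d$, and sends $\nu\in\bbZ^\Sigma$ to $z^{N\nu}$. A convergent power series which vanishes on $\bbZ^\Sigma$ is zero. Hence a function which vanishes at the algebraic characters vanishes near $1$, and so on $\bbB^d$.

(ii) An invariant function is independent of the factors $\Gm$ and $\widehat{\mu(K)}$. For $k\ge0$ the map
\[
\log:\{|u^{p^k}-1|\le|p|^2\}\longrightarrow\{|y|\le|p|^{2-k}\}
\]
is the $\mu_{p^k}$-torsor $u^{p^k}=\exp(p^ky)$. These affinoids exhaust $\bbB$ and $\bbA^1$, and invariant functions descend uniquely along finite torsors.
\end{proof}

\section{Global functions on \texorpdfstring{$\frX_n$}{Xn}}
\stepcounter{subsection}

\begin{thm}\label{thm:functions}
The map $c^*$ induces an isomorphism $\Gamma(Y_n)\to\Gamma(\frX_n)/\cN$.
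\end{thm}

The proof occupies this section.

\begin{para}{\it Reduction to sums of characters.}
We first show that the values of a function are determined by its values on the modules $\bigoplus_i\cR(\delta_i)$.
\end{para}

\begin{lemma}\label{lem:split}
If $f\in\Gamma(\frX_n)$ and a point $D$ of $\frX_n$ sits in an exact sequence $0\to D'\to D\to D''\to0$ of $(\varphi,\Gamma)$-modules, then $f(D)=f(D'\oplus D'')$.
\end{lemma}

\begin{proof}
Split the sequence as a sequence of modules over the Robba ring, and multiply the off-diagonal blocks of $\varphi$ and of the elements of $\Gamma$ by a variable $t$. This gives a family over $\bbA^1$ with fiber $D$ at each $t\ne0$ and fiber $D'\oplus D''$ at $t=0$. The pullback of $f$ is constant away from $0$, hence constant.
\end{proof}

\begin{lemma}\label{lem:vanish}
If $f\in\Gamma(\frX_n)$ vanishes on all sums of characters, then $f\in\cN$.
\end{lemma}

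\begin{proof}
We use induction on $n$, for all fields $E$ at once. Let $D$ be a point.

Suppose first that $D$ has a nonzero proper saturated submodule $D'$, with quotient $D''$. If $S$ is a sum of characters of the same rank as $D'$, the induction hypothesis for the function $f(S\oplus-)$ gives $f(S\oplus D'')=0$. So the induction hypothesis applies to $f(-\oplus D'')$, and $f(D)=f(D'\oplus D'')=0$.

Otherwise $D\cong D_\rig(\rho)\otimes\cR(\eta)$ by \ref{para:kedlaya}. The function $x\mapsto f(D_\rig(\rho_x)\otimes\cR(\eta))$ on $X_{\rhobar}$ vanishes at the crystalline points, by \ref{para:berger} and repeated use of Lemma \ref{lem:split}. By \ref{para:bip} it vanishes at $\rho$.
\end{proof}

\begin{para}{\it Symmetries from two triangulations.}
Fix $f\in\Gamma(\frX_n)$ and define $h\in\Gamma(\cT^n)$ by
\[
h(\delta_1,\dots,\delta_n)=f\big(\cR(\delta_1)\oplus\dots\oplus\cR(\delta_n)\big).
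\]
This function is symmetric in the $\delta_i$. For a tuple $\phi=(\phi_i)$ of smooth characters and $\lambda=(\lambda_i)\in(\bbZ^\Sigma)^n$, let $\phi z^\lambda$ denote the point $(\phi_iz^{\lambda_i})_i$ of $\cT^n$. By Lemma \ref{lem:characters}(i) these points are Zariski dense, even if we only allow unramified $\phi$. The group $W=S_n^\Sigma$ acts on $\lambda$ by permuting $\lambda_{1,\sigma},\dots,\lambda_{n,\sigma}$ separately for each $\sigma$.
\end{para}

\begin{lemma}\label{lem:exchange}
We have $h(\phi z^\lambda)=h(\phi z^{w\lambda})$ for all smooth $\phi$, all $\lambda$, and all $w\in W$.
\end{lemma}

\begin{proof}
It suffices to treat a transposition at a single $\sigma$. Since $h$ is symmetric, we may assume that $w$ exchanges $\lambda_{1,\sigma}$ and $\lambda_{2,\sigma}$, and that $a:=-\lambda_{1,\sigma}<b:=-\lambda_{2,\sigma}$. Put $\delta=\phi z^\lambda$ and $\delta'=\phi z^{w\lambda}$.

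We filter $M=M(\phi_1)\oplus M(\phi_2)$ as follows. For $\tau\neq\sigma$, take the direct sum filtration in which $M(\phi_i)_\tau$ jumps at $-\lambda_{i,\tau}$. On the plane $M_\sigma$, take the filtration with jumps $a$ and $b$ in which $\mathrm{Fil}^b$ is a line different from both $M(\phi_1)_\sigma$ and $M(\phi_2)_\sigma$. At $\sigma$, the filtration induced on either summand jumps at $a$, and the one on the corresponding quotient jumps at $b$. So the module $D$ attached to $M$ in \ref{para:berger} sits in two exact sequences
\[
0\to\cR(\delta_1)\to D\to\cR(\delta_2)\to0,\qquad
0\to\cR(\delta'_2)\to D\to\cR(\delta'_1)\to0 .
\]
By Lemma \ref{lem:split}, both $h(\delta)$ and $h(\delta')$ equal $f\big(D\oplus\bigoplus_{i\ge3}\cR(\delta_i)\big)$.
\end{proof}

\begin{lemma}\label{lem:twist}
The function $h$ is invariant under twisting by any tuple $(\psi_1,\dots,\psi_n)$ of smooth characters with $\prod_i\psi_i=1$.
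\end{lemma}

\begin{proof}
Fix $i\ne j$, and let $s\in W$ be the transposition $(i\,j)$ at every $\sigma$. Expand $h=\sum_{m\in\bbZ^n}h_m\alpha_1^{m_1}\cdots\alpha_n^{m_n}$, with $h_m\in\Gamma(\cW^n)$ and $\alpha_l=\delta_l(\varpi)$. For unramified $\phi$, both sides of $h(\phi z^\lambda)=h(\phi z^{s\lambda})$ are Laurent series in the $\phi_l(\varpi)$. Comparing coefficients gives
\[
h_m(z^\lambda)=z^{\lambda_j-\lambda_i}(\varpi)^{\,m_i-m_j}\;h_m(z^{s\lambda}).
\]
Suppose that $m_i>m_j$. Add $r!$ to every entry of $\lambda_j$ and let $r\to\infty$. This multiplies $z^{\lambda_j}$ by $\mathrm N_{K/\Qp}^{r!}$, which tends to $1$ in $\cW$ while its value at $\varpi$ tends to $0$. In the limit we get $h_m(z^\lambda)=0$. So $h_m=0$ by Lemma \ref{lem:characters}(i). As $i$ and $j$ were arbitrary, only the terms with $m_1=\dots=m_n$ survive. This proves the lemma for unramified tuples.

Now let $\psi$ be any smooth character, and $\psi^{(i)}$ the tuple with $\psi$ in place $i$ and $1$ elsewhere. For unramified $\phi$, Lemma \ref{lem:exchange}, the symmetry of $h$, and the unramified case give in turn
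\[
h(\psi^{(i)}\phi z^\lambda)=h(\psi^{(i)}\phi z^{s\lambda})=h(\psi^{(j)}(s\phi)z^\lambda)=h(\psi^{(j)}\phi z^\lambda),
\]
where $s\phi$ is $\phi$ with the entries $i$ and $j$ exchanged. By density, $h(\psi^{(i)}\delta)=h(\psi^{(j)}\delta)$ for all $\delta\in\cT^n$. The tuples $\psi^{(i)}/\psi^{(j)}$ generate the group of smooth tuples with product $1$.
\end{proof}

\begin{para}{\it Descent and end of the proof.}
On sums of characters, $c$ is the composite
\[
\cT^n\xrightarrow{\ q\ }\widetilde Y:=(\bbA^\Sigma)^n\times_{\bbA^\Sigma}\cT\longrightarrow Y_n,
\qquad q(\delta)=\big((\wt\,\delta_i)_i,\ \textstyle\prod_i\delta_i\big),
\]
where the second map forms the polynomials with the given roots. In the coordinates $(\delta_1,\dots,\delta_{n-1},\prod_i\delta_i)$ the map $q$ is
\[
\wt^{n-1}\times\mathrm{id}:\cT^{n-1}\times\cT\longrightarrow(\bbA^\Sigma)^{n-1}\times\cT\cong\widetilde Y .
\]
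By Lemma \ref{lem:twist}, $h$ is invariant under smooth twists of the first $n-1$ coordinates. Applying Lemma \ref{lem:characters}(ii) to each of them, we find that $q$ is surjective on points and that $h=q^*\widetilde h$ with $\widetilde h\in\Gamma(\widetilde Y)$.

The points $q(\phi z^\lambda)$ are Zariski dense in $\widetilde Y$, and $w\,q(\phi z^\lambda)=q(\phi z^{w\lambda})$. So $\widetilde h$ is $W$-invariant by Lemma \ref{lem:exchange}. The finite map $(\bbA^\Sigma)^n\to\WT_n$ is the quotient by $W$. So is its base change $\widetilde Y\to Y_n$, as we are in characteristic zero. Hence $\widetilde h$ comes from some $F\in\Gamma(Y_n)$. Then $f-c^*F$ vanishes on sums of characters, and lies in $\cN$ by Lemma \ref{lem:vanish}. This proves surjectivity in Theorem \ref{thm:functions}. Injectivity holds because $c$ is surjective on points and $Y_n$ is reduced. \qed
\end{para}

\section{Comparing blocks and connected components}
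\stepcounter{subsection}

Let $G=\GL_n(K)$, and let $\gamma:\cC_G\to\Gamma(\frX_n)$ be the composite of \eqref{eq:center} with $c^*$.

\begin{cor}\label{cor:gamma}
The map $\gamma$ extends to an isomorphism from the Fr\'echet completion $\Gamma(Y_n)$ of $\cC_G$ onto $\Gamma(\frX_n)/\cN$, and thus onto $\Gamma(\frX_n)$ if $\cN=0$.
\end{cor}

\begin{proof}
Combine \ref{para:kohlhaase} and Theorem \ref{thm:functions}.
\end{proof}

\begin{cor}\label{cor:blocks}
The map $\gamma$ is bijective on idempotents. The connected components of $\frX_n$ are the substacks on which $\det|_{\mu(K)}$ is a given character $\chi$. The block corresponding to $\chi$ consists of the representations on which the central subgroup $\mu(K)$ acts by $\chi\varepsilon^{n(n-1)/2}$.
\end{cor}

\begin{proof}
We have $Y_n^0\cong\widehat{\mu(K)}\times\bbA^{(n-1)d}\times\bbB^d$. So $\cC_G$ and $\Gamma(Y_n)$ are both products of domains indexed by $\widehat{\mu(K)}$, and they have the same idempotents. Let $e\in\Gamma(\frX_n)$ be an idempotent. By Theorem \ref{thm:functions} there is a unique idempotent $e'\in\Gamma(Y_n)$ such that $x=e-c^*e'$ lies in $\cN$. A difference of two idempotents satisfies $x^3=x$, so $x=0$. Finally, idempotents correspond to open and closed substacks on one side, and to direct factors of the category on the other. The description of the blocks follows from the normalization in \ref{para:kohlhaase}.
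\end{proof}

This completes the proof of Theorems \ref{intro1} and \ref{intro2}.

\section{Appendix: The formal stack and its generic fiber}
\stepcounter{subsection}

Let $\cX_n$ be the formal stack over $\cO_E$ of \'etale $(\varphi,\Gamma)$-modules of rank $n$ \cite{EG}, and $\cX_n^\rig$ its generic fiber. For odd $p$ the following is contained in \cite[Theorems 1.2.2--1.2.4]{LSW}.

\begin{thm}\label{thm:formal}
The determinant induces bijections $\pi_0(\cX_n)\cong\pi_0(\cX_1)$ and $\pi_0(\cX_n^\rig)\cong\pi_0(\cX_1^\rig)$. These sets are the character groups of the prime-to-$p$ part of $\mu(K)$ and of $\mu(K)$, respectively. The natural map $\cX_n^\rig\to\frX_n$ is bijective on connected components.
\end{thm}

The last assertion follows from the others and Corollary \ref{cor:blocks}, since the map commutes with determinants. For $\cX_n$ we replace the study of Serre weights in \cite[\S4.1]{LSW} by one explicit family. Its Frobenius matrix is modeled on Breuil--Kisin modules with tame descent data \cite{CEGS}, and its Galois action is built by the usual contraction argument, cf.\ \cite[\S4.5]{EG}.

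\begin{para}\label{para:family}{\it A family of rank two.}
Let $k$ be the residue field of $K$, and in this appendix put $q=|k|$. Let $C=\mathbb C_p^\flat$, with $q$-power Frobenius $\varphi_q$, and let $\underline\epsilon\in C$ be a compatible system of primitive $p$-power roots of unity. Choose $u\in C$ with $u^{q-1}=(\varpi,\varpi^{1/p},\dots)$, and normalize the valuation by $v(u)=1$. For $g\in G_K$ we have $g(u)/u\in\omega(g)\,\underline\epsilon^{\bbZ_p}$, where $\omega:G_K\to k^\times$ is a character which is surjective on inertia. Since $v(\underline\epsilon-1)\ge\frac{p}{p-1}(q-1)$, we have $r:=v(\underline\epsilon-1)-(q-2)>1$.

Let $A=k[x,y]/(xy)$, and extend $v$, $\varphi_q$ and the Galois action to $C\widehat\otimes_kA$, trivially on $A$. For $1\le a\le q-2$ put
\[
\Phi=\begin{pmatrix}x&u^a\\u^{q-1-a}&y\end{pmatrix},\quad
\Delta_g=\begin{pmatrix}1&0\\0&\omega(g)^a\end{pmatrix},\quad
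\Psi_g(H)=\Phi\,\varphi_q(H)\,g(\Phi)^{-1}.
\]
We have $\det\Phi=-u^{q-1}$ and $v(\Phi\Delta_g-\Delta_g\,g(\Phi))\ge r+q-1$. Hence
\[
v(\Psi_g(\Delta_g)-\Delta_g)\ge r,\qquad v(\Psi_g(H)-\Psi_g(H'))\ge q\,v(H-H')-(q-1).
\]
As $r>1$, the map $\Psi_g$ is a contraction of the ball $v(H-\Delta_g)\ge r$, uniformly in $g$. Its unique fixed point $H_g$ is continuous in $g$, and uniqueness gives $H_{gg'}=H_g\,g(H_{g'})$. Thus the operators $\Phi\varphi_q$ and $H_gg$ make $(C\widehat\otimes_kA)^2$ an \'etale $(\varphi_q,G_K)$-module. This is the same as an \'etale $(\varphi,G_K)$-module over $C\widehat\otimes_{\mathbb F_p}A$, and so defines a family of \'etale $(\varphi,\Gamma)$-modules over the geometrically connected scheme $\operatorname{Spec}A$ \cite[Proposition 2.7.8]{EG}. The Galois representation at a point consists of the vectors fixed by $\Phi\varphi_q$.

At $(x,y)=(1,0)$, the map $\Phi\varphi_q$ contracts $e_1+u\cO_C^2$. Its unique fixed point there is Galois invariant. At $(0,1)$, the same argument with $e_2$ gives a vector on which $G_K$ acts by $\omega^a$. At both points the determinant is spanned by $\zeta u^{-1}e_1\wedge e_2$ with $\zeta^{q-1}=-1$, so inertia acts on it by $\omega^{a-1}$. Up to unramified twists of the summands, the two fibers therefore have semisimplifications $1\oplus\omega^{a-1}$ and $\omega^{-1}\oplus\omega^a$.
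\end{para}

\begin{para}{\it Components of $\cX_n$.}
The reduced stack of $\cX_n$ is of finite type, and each of its irreducible components contains a successive extension of characters \cite[Theorems 1.2.1, 6.5.1]{EG}. Scaling extension classes and varying unramified twists does not change the connected component. So every connected component contains some $\bigoplus_i\omega^{a_i}$. The twists of the families in \ref{para:family} connect $\omega^i\oplus\omega^j$ to $\omega^{i-1}\oplus\omega^{j+1}$, unless $i\equiv j+1\pmod{q-1}$, in which case the two are isomorphic. Hence the component of $\bigoplus_i\omega^{a_i}$ depends only on $\sum_ia_i$ modulo $q-1$. This invariant is the restriction of the determinant to the prime-to-$p$ part of $\mu(K)$. It takes every value, and it is locally constant by the description of $\cX_1$ in terms of characters of $K^\times$ \cite[Proposition 7.2.17]{EG}.
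\end{para}

\begin{para}{\it Components of $\cX_n^\rig$.}
Here we follow \cite[\S4.2]{LSW}. For a character $\chi$ of $\mu(K)$, let $\cX^\chi\subset\cX_n$ be the closed substack on which $\det|_{\mu(K)}=\chi$. Its underlying space is a connected component of $\cX_n$. It is covered by \emph{charts}, by which we mean smooth morphisms $\Spf B\to\cX^\chi$ with $\Spf B$ nonempty, connected, and formally of finite type over $\cO_E$.

The completions of $B$ at maximal ideals are versal rings of $\cX^\chi$. So are the rings $R^{\square,\chi}_{\rhobar}$ of framed deformations with $\det|_{\mu(K)}=\chi$ \cite[Proposition 3.6.3]{EG}, and these are $\cO_E$-flat and normal \cite[Theorem 1.2]{BIP1}. Versal rings at the same point agree up to adjoining power series variables \cite[Tag 06T5]{Stacks}. Thus $B$ is flat and normal. By \cite[Theorem 7.4.1]{dJ}, $B$ is then the ring of functions bounded by $1$ on $(\Spf B)^\rig$, so this space is nonempty and connected.

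An idempotent $e$ on $\cX_n^\rig$ therefore takes a single value on the generic fiber of each chart. Two charts whose images meet are dominated by a third. The images are open and cover the connected stack $\cX^\chi$, so the value is the same for all charts. Every point of $\cX_n^\rig$ with $\det|_{\mu(K)}=\chi$ comes, for large $L$, from $\cX^\chi(\cO_L)$, and then from a chart by smoothness. So $e$ is constant on the nonempty open and closed substack of $\cX_n^\rig$ on which $\det|_{\mu(K)}=\chi$. This proves Theorem \ref{thm:formal}. \qed
\end{para}

\end{document}
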